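\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{\varepsilon}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\KK}{{\cal K}}
\newcommand{\bKK}{{\boldsymbol{\KK}}}
\newcommand{\DD}{{\cal D}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\CC}{{\cal C}}
\newcommand{\SSS}{{\mathscr S}}
\newcommand{\xxi}{{\boldsymbol\xi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\dd}{{\textup d}}
\newcommand{\var}{{\mathrm{var}}}
\newcommand{\ess}{{\mathrm{ess}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
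\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Mixing for partially controllable dynamical systems driven by bounded noises with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a dynamical system in a Hilbert space, driven by a bounded noise which may depend on its whole past. Gao and Kuksin proved exponential mixing when the noise forgets the past exponentially fast and has Lipschitz conditional densities, and the linearised system is controllable at every point. We weaken all three assumptions. In finite dimension, controllability at one accessible point gives mixing in total variation. In any dimension, mixing in the dual-Lipschitz distance holds if the part of the linearised dynamics that the noise cannot compensate has a negative Lyapunov exponent. For parabolic-type systems this is so if approximate controllability has positive probability, whereas one point is not enough. For a time-homogeneous noise the densities need only exist. The dependence on the past need only be square summable in the Hellinger distance. Exponential decay of memory gives exponential mixing, and decay of order $n^{-p}$ gives mixing of order $n^{-p}$ for every $p>1/2$. Neither this rate nor the exponent $1/2$ can be improved.
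\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $H$ be a separable Hilbert space, $E$ a separable Banach space, and $S:H\times E\to H$ a $C^1$-smooth map. We are interested in the laws of trajectories of the system
\begin{equation}\label{RDS}
u_k=S(u_{k-1},\eta_k),
\end{equation}
where $\{\eta_k\}$ is a random process in a compact set $\KK\subset E$, and $u_k$ belongs to a compact set $X\subset H$ such that $S(X\times\KK)\subset X$. Randomly forced differential equations take this form when they are observed at integer times.

For independent $\eta_k$ the system is Markovian, and much is known about it; see \cite{KS12,KNS20}. A general theory for dependent noises was started by Kuksin and Shirikyan \cite{KS25,KS26} and extended by Gao and Kuksin \cite{GK26}; see also the survey \cite{Kuk26}. It is formulated in terms of the law $Q_l(\xxi;\cdot)$ of $\eta_{l+1}$ given the past $\xxi$. Theorems A and B of \cite{GK26} establish exponential mixing, in total variation if $\dim H<\infty$ and in the dual-Lipschitz distance otherwise. They require that $S\in C^2$, that the free system be globally stable, that the noise be recurrent to zero, and that
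\begin{itemize}
\item[(a)] $Q_l(\xxi;\cdot)$ be Lipschitz in $\xxi$, for a distance $\dd$ with exponential weights;
\item[(b)] $Q_l(\xxi;\cdot)$ have Lipschitz densities along some finite-dimensional subspaces;
\item[(c)] the linearised system be controllable along these subspaces at \emph{every} point of $X\times\KK$ (approximately, and up to contracting modes, if $\dim H=\infty$).
\end{itemize}
According to \cite{Kuk26}, the preprint \cite{KS27}, which we have not seen, obtains algebraic mixing under (b) and (c) when the weights in (a) are $(1+j)^{-p-1}$ with $p>1$.

Our hypotheses are as follows; exact formulations are given in the main text.
\smallskip

\noindent{\bf(M)} The map $\xxi\mapsto Q_l(\xxi;\cdot)$ has a modulus of continuity $\omega$ such that $\sum_k\omega(e^{-k})^\sigma<\infty$. Here either $\sigma=1$ and measures are compared in total variation, or $\sigma=2$ and they are compared in the Hellinger distance.
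\smallskip

\noindent{\bf(I)} Any two trajectories, together with the pasts of their noises, can be made arbitrarily close with a uniformly positive probability.
\smallskip

We say that a sequence decays at the \emph{natural rate} if it tends to zero, does so exponentially when $\omega$ is a H\"older modulus, and is $O(n^{-p})$ when $\omega(e^{-k})=O(k^{-p})$ with $p>1/\sigma$. Condition (I) follows from the stability and recurrence assumed in \cite{GK26}, and it is necessary for our conclusions.

Nothing like (b) is imposed. Instead, we denote by $E_0\subset E$ the space of directions in which the measures $Q_l(\xxi;\cdot)$ are uniformly continuous under translations. If $Q_l$ does not depend on $l$, then $E_0$ contains every direction along which these measures are absolutely continuous. Let $J_m$ and $A_m$ be the derivatives of $u_m$ with respect to $u_0$ and $(\eta_1,\dots,\eta_m)$.
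\smallskip

\noindent{\bf Theorem A.} {\it Let $\dim H<\infty$, let {\rm(M)} and {\rm(I)} hold, and let $A_m(E_0^m)=H$ at one accessible point. Then system \eqref{RDS} is mixing in total variation at the natural rate, uniformly in the initial state and in the past of the noise.}
\smallskip

In the setting of \cite{GK26}, it is thus enough to check the Kalman rank condition at the origin. To state the result for general $H$, put
$$
\kappa_m=\inf_B\|J_m-A_mB\|,
$$
where $B:H\to E_0^m$ runs over the bounded operators of finite rank. This is the expansion in $m$ steps that remains after the best linear correction of the noise. The sequence $\kappa_m$ is submultiplicative, so a stationary solution with law $\mu$ has a Lyapunov exponent $\lambda(\mu)=\inf_m m^{-1}\E_\mu\log\kappa_m$.
\smallskip

\noindent{\bf Theorem B.} {\it Let $\dim H\le\infty$, let {\rm(M)} and {\rm(I)} hold, and let $Q_l$ not depend on $l$. If $\lambda(\mu)<0$ for every stationary solution, then system \eqref{RDS} is mixing in the dual-Lipschitz distance at the natural rate. The condition on $\lambda$ is fulfilled if the essential norm of $D_uS$ is bounded by a number less than one and, from each initial state and past, with positive probability $A_m(E_0^m)$ is dense in $H$ for some $m$.}
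\smallskip

Theorem~\ref{t-inf} below is a version of this result for time-dependent $Q_l$. Together with Theorem A, it contains Theorems A and B of \cite{GK26}. Theorem B appears to be new also for independent $\eta_k$. In that case Kuksin, Nersesyan and Shirikyan \cite{KNS20} require the range to be dense almost surely for every $u\in X$, the map $S$ to be analytic in $\eta$, and the densities to be Lipschitz; see also \cite{CXZ26} for dispersive equations. One-point conditions like that of Theorem A are known for independent and Markov noises \cite{AKSS07,Shi17,KS26}.

Taking $H=\{0\}$, we get a statement about the noise alone. We quote it for a finite alphabet; the general case is Corollary~\ref{c-chain}.
\smallskip

\noindent{\bf Corollary C.} {\it A chain with complete connections on a finite alphabet, whose kernel is positive and has variations $O(k^{-p})$ with $p>1/2$, forgets its past at the rate $O(n^{-p})$.}
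\smallskip

For $p>1$ this is due to Bressaud, Fern\'andez and Galves \cite{BFG99}. For $1/2<p\le1$ the best bound known to us is that of Gallesco and Takahashi \cite{GT}, which is $O(n^{-\delta})$ for any $\delta<2p-1$.

Section~\ref{s-examples} describes the limits of these results. The rate $n^{-p}$ is attained. For $p<1/2$ the theorems are false, by a result of Berger, Hoffman and Sidoravicius \cite{BHS18}. Exponential mixing may fail if $\lambda(\mu)=0$, and mixing may fail if $\lambda(\mu)>0$. Neither the one-point hypothesis nor the total variation convergence of Theorem A extends to infinite dimension. We do not treat the case $\omega(e^{-k})\asymp k^{-1/2}$, and we do not claim that the condition on $\lambda$ is necessary for an individual system to mix.

The proofs use the Markovian lifting of \cite{KS25,GK26} and the familiar idea of compensating a change of the initial state by a shift of the noise \cite{HM06,KS12,KNS20}. There are two further ingredients. First, we shift only a mollification of the law of the noise. The remainder has small mass and is treated without any shift, in the spirit of Doeblin--Fortet inequalities. Kantorovich duality then produces a contracting coupling of the noise \emph{with itself}. This removes (b), and leaves the memory as the only source of error. Second, we estimate that error on time blocks which shrink geometrically towards the terminal time, weighting each block by the mixing that is still to come. This gives the optimal rate.

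Several other tools are borrowed. The auxiliary process in Section~\ref{s-proof} is a generalised coupling in the sense of \cite{KuS18}. Square summability and Hellinger estimates on blocks come from \cite{JO03,JOP12}. Block multipliers with negative mean logarithm are used for a white-forced Schr\"odinger equation in \cite{LLS26}. The proof of Proposition~\ref{p-LS}(2) follows that of the semi-uniform ergodic theorem \cite{SS00}.

\subsection*{Notation and Agreements}
We write $\DD(\zeta)$ for the law of $\zeta$, $f_*\mu$ for the image of a measure, and $\osc f=\sup f-\inf f$. For probability measures,
$$
\|\mu-\nu\|_\var=\sup_\Gamma|\mu(\Gamma)-\nu(\Gamma)|,\qquad
\|\mu-\nu\|_L^*=\sup_{\|f\|_\infty+\Lip f\le1}\int f\,d(\mu-\nu).
$$
Thus $|\int f\,d(\mu-\nu)|\le\osc f\,\|\mu-\nu\|_\var$. Finite products of metric spaces carry the sum of the distances. The closed $r$-ball of a normed space $F$, centred at zero, is $B_F(r)$. The essential norm $\|J\|_\ess$ is the distance from $J$ to the operators of finite rank. We often use that a $C^1$-map is Lipschitz on a compact set, and that its first-order Taylor expansion is uniform at the points of such a set.

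\section{The setting}\label{s-setting}

Let $H,E,S,X,\KK$ be as in the Introduction. Fix $\alpha\in(0,1)$ and provide the compact space of pasts $\bKK=\KK^{\Z_-}$ with the distance
$$
\dd(\xxi,\xxi')=\sum_{j\ge0}\alpha^j\|\xi_{-j}-\xi'_{-j}\|.
$$
The noise is described by transition probabilities $Q_l(\xxi)=Q_l(\xxi;\cdot)$, $l\in\Z$, from $\bKK$ to $\KK$. It is \emph{homogeneous} if $Q_l$ does not depend on $l$. Put
$$
\Delta_1(\mu,\nu)=\|\mu-\nu\|_\var,\qquad \Delta_2(\mu,\nu)=1-\int\sqrt{d\mu\,d\nu}.
$$
For both $\sigma=1$ and $\sigma=2$ we have $\|\mu-\nu\|_\var\le\sqrt2\,\Delta_\sigma(\mu,\nu)^{1/\sigma}$. The next hypothesis is assumed throughout Sections 1--5.

\begin{description}
\item[(M) Memory.] \sl There are $\sigma\in\{1,2\}$ and a non-decreasing function $\omega:\R_+\to\R_+$ such that $\sum_{k\ge1}\omega(e^{-k})^\sigma<\infty$ and
$$
\Delta_\sigma\bigl(Q_l(\xxi),Q_l(\xxi')\bigr)\le\omega\bigl(\dd(\xxi,\xxi')\bigr)^\sigma\quad\text{for all }l,\xxi,\xxi'.
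$$
\end{description}
We single out the \emph{exponential case}, in which $\omega(r)\le Cr^a$ for some $a>0$, and the \emph{algebraic case}, in which $\omega(r)\le C|\log r|^{-p}$ for $r\le1/2$ and some $p>1/\sigma$. The natural rate is, respectively, $O(e^{-\gamma n})$ with some $\gamma>0$ and $O(n^{-p})$. In general it is $o(1)$.

\begin{remark}\label{r-M}
Hypothesis (SF) of \cite{GK26} is (M) with $\sigma=1$ and $\omega(r)=Cr$. Suppose instead that $\Delta_\sigma^{1/\sigma}\le C\sum_j(1+j)^{-p-1}\|\xi_{-j}-\xi'_{-j}\|$ with $p>1/\sigma$. The sum is at most $C(\alpha^{-k}\dd+k^{-p})$ for each $k\ge1$, and the choice $\alpha^k\approx\sqrt\dd$ shows that we are in the algebraic case. Finally, if $Q_l(\xxi;dy)=g_l(\xxi,y)\nu_l(dy)$ with probability measures $\nu_l$ and $g_l\ge c>0$, then $\Delta_2^{1/2}\le C\sup_y|g_l(\xxi,y)-g_l(\xxi',y)|$. So for such noises one can take $\sigma=2$.
\end{remark}

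\begin{lemma}\label{l-chain}
Let $Y_1,\dots,Y_n$ be random variables in a Polish space $M$, adapted to a filtration $\{\FF_j\}$. Let $R_j$ be transition probabilities from $M^{j-1}$ to $M$, and let $R$ be the measure on $M^n$ which they generate. If, for some numbers $c_j$,
$$
\Delta_\sigma\bigl(\DD(Y_j\,|\,\FF_{j-1}),R_j(Y_1,\dots,Y_{j-1})\bigr)\le c_j\quad\text{a.s.},
$$
then $\Delta_\sigma(\DD(Y_1,\dots,Y_n),R)\le\sum_jc_j$.
\end{lemma}

\begin{proof}
Since $\Delta_\sigma$ is convex, we may replace $\FF_{j-1}$ by the $\sigma$-algebra generated by $Y_1,\dots,Y_{j-1}$. We have $1-\Delta_\sigma(\mu,\nu)=\int\phi(d\mu,d\nu)$, where $\phi(a,b)$ is $\min(a,b)$ or $\sqrt{ab}$. In both cases $\phi(aa',bb')\ge\phi(a,b)\phi(a',b')$. Integrating out the variables one at a time, starting with the last, we get $1-\Delta_\sigma\ge\prod_j(1-c_j)_+\ge1-\sum_jc_j$.
\end{proof}

Let $Q_l^m(\xxi)$ be the law on $\KK^m$ of $(\eta_{l+1},\dots,\eta_{l+m})$, generated by $Q_l,\dots,Q_{l+m-1}$ from the past $\xxi$. By the lemma,
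\begin{equation}\label{block}
\Delta_\sigma\bigl(Q^m_l(\xxi),Q^m_l(\xxi')\bigr)\le\sum_{j=0}^{m-1}\omega\bigl(\alpha^j\dd(\xxi,\xxi')\bigr)^\sigma .
\end{equation}

\begin{definition}
A vector $h\in E$ is \emph{admissible} if
$$
\sup_{l,\xxi}\|Q_l(\xxi)*\delta_{th}-Q_l(\xxi)\|_\var\to0\quad\text{as }t\to0 .
$$
The admissible vectors form a linear space, which is denoted by $E_0$.
\end{definition}

\begin{remark}\label{r-adm}
The spaces $F$ and $F_n$ in Hypotheses (LCR) and (DLP) of \cite{GK26} lie in $E_0$, since uniformly Lipschitz densities make the above supremum $O(t)$. For a homogeneous noise, $h\in E_0$ as soon as each measure $Q(\xxi)$ has absolutely continuous conditional measures on the lines parallel to $h$. Indeed, convergence for a fixed $\xxi$ follows from the continuity of translations in $L^1(\R)$. It is uniform because, by (M), the family $\{Q(\xxi)\}$ is compact in total variation.
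\end{remark}

Let $F\subset E_0^m$ be a finite-dimensional subspace, and let $\CC=\KK^m+B_F(1)$. For $r\in(0,1]$ fix a smooth probability density $\psi_r$ on $F$, supported by $B_F(r)$, and write $\mu_r=\mu*\psi_r$.

\begin{lemma}\label{l-shift}
There are numbers $C_r$ and $\e(r)$, with $\e(r)\to0$ as $r\to0$, such that the following holds for all measures $\mu=Q_l^m(\xxi)$.

{\rm1)} $\|\mu-\mu_r\|_\var\le\e(r)$.

{\rm2)} Let $\Phi:\CC\to F$ be a Borel map which is bounded by $t$ and is $t$-Lipschitz on each set $y+B_F(1)$, $y\in\KK^m$. Then $\Psi=\mathrm{id}+\Phi$ satisfies $\|\Psi_*\mu_r-\mu_r\|_\var\le C_rt$.
\end{lemma}

\begin{proof}
1) It suffices to show that $\|\mu*\delta_h-\mu\|_\var\to0$ uniformly as $h=(h_1,\dots,h_m)\to0$ in $F$. The components $h_j$ lie in a fixed finite-dimensional subspace of $E_0$. Expanding them in a basis, we see that $\|Q_l(\xxi)*\delta_{h_j}-Q_l(\xxi)\|_\var=o(1)$ uniformly. We construct vectors $y,y'$ with the law $\mu$, one component at a time. As long as $y_i'=y_i+h_i$ for $i<j$, the two pasts are within distance $\|h\|$. Hence the conditional laws of $y_j+h_j$ and $y_j'$ differ by at most $o(1)+\sqrt2\,\omega(\|h\|)$, and we couple them maximally. Then $\IP\{y'\ne y+h\}=o(1)$.

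2) We may assume that $t\le1/4$. Fix $y\in\KK^m$ and extend $z\mapsto\Phi(y+z)$ from $B_F(1)$ to $F$ by radial retraction, which at most doubles the Lipschitz constant. Then $T(z)=z+\Phi(y+z)$ is a bi-Lipschitz homeomorphism of $F$, with $\|Tz-z\|\le t$ and $|\det DT-1|\le Ct$ almost everywhere. By a change of variables,
$$
2\|T_*\psi_r-\psi_r\|_\var=\int_F\bigl|\psi_r(z)-\psi_r(Tz)\det DT(z)\bigr|\,dz\le C_rt .
$$
It remains to integrate in $y$ against $\mu$.
\end{proof}

\section{The Markovian lifting}\label{s-lift}

Following \cite{KS25,GK26}, let $\XX=X\times\bKK$, with the distance $\dd_\XX(U,U')=\|u-u'\|+\dd(\xxi,\xxi')$ for $U=(u,\xxi)$ and $U'=(u',\xxi')$. For $y\in E^m$, let $S_m(u,y)$ be the result of $m$ steps of \eqref{RDS} with the noise $y$, and set
$$
J_m=D_uS_m,\qquad A_m=D_yS_m,\qquad \SSS_m(U,y)=\bigl(S_m(u,y),(\xxi,y)\bigr).
$$
Given $l\in\Z$ and $U\in\XX$, we draw $\eta_{l+1},\eta_{l+2},\dots$ successively from $Q_l,Q_{l+1},\dots$, starting from the past $\xxi$, and put
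$$
U_k=(u_k,\eeta_k)=\SSS_{k-l}(U,\eta_{l+1},\dots,\eta_k).
$$
This is a Markov process, which is Feller by \eqref{block}. We write $\IP_{l,U}$, $\E_{l,U}$, $\DD_{l,U}$ for the corresponding probabilities, expectations and laws, and $P_{l,k}$ for its transition probabilities and operators. Mixing will be measured by the quantities
\begin{align*}
T_w(n)&=\sup_{l,U,U'}\bigl\|(\DD_{l,U}-\DD_{l,U'})(u_{l+n},\eta_{l+n+1},\dots,\eta_{l+n+w})\bigr\|_\var,&&0\le w\le\infty,\\
L_w(n)&=\sup_{l,U,U'}\bigl\|(\DD_{l,U}-\DD_{l,U'})(U_{l+n},\dots,U_{l+n+w})\bigr\|_L^*,&&0\le w<\infty.
\end{align*}
Note that $T_w(n)$ also controls the law of $(u_{l+n},\dots,u_{l+n+w})$.

Suppose that $\{\eta_k\}$ is a process with conditional laws $Q_l$, and that $u_l$ is measurable with respect to its past $\eeta_l$. Then $(u_k,\eeta_k)$ is the above Markov process with a random initial state. Therefore exponential decay of $T_0$ or $L_0$ implies exponential mixing in the sense of \cite{GK26}.

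\begin{description}
\item[(I) Irreducibility.] \sl For each $\delta>0$ there are $N\ge1$ and $\theta>0$ such that, for all $l,U,U'$, the measures $P_{l,l+N}(U;\cdot)$ and $P_{l,l+N}(U';\cdot)$ have a coupling which gives mass at least $\theta$ to the set $\{\dd_\XX\le\delta\}$.
\end{description}
This condition is necessary. If $L_0(n)\to0$, it follows from the Kantorovich--Rubinstein theorem and Chebyshev's inequality. If $T_w(n)\to0$ for all finite $w$, it follows by maximal coupling.

We call a set $\Pi\subset\XX\times\XX$ \emph{recurrent} if there are $N\ge1$ and $\theta\in(0,1)$ such that
\begin{equation}\label{rec}
\osc P_{l,l+N}g\le(1-\theta)\osc g+\theta\sup_{(U,U')\in\Pi}|g(U)-g(U')|
\end{equation}
for all $l$ and all bounded Borel functions $g$. Markov operators do not increase oscillation, so \eqref{rec} persists when $N$ is increased. Under (I), all sets $\{\dd_\XX\le\delta\}$ are recurrent.

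A point $(\bar u,\bar y)\in X\times\KK^m$ is \emph{accessible} if for each of its neighbourhoods $O$ there is $N\ge1$ such that
$$
\inf_{l,U}\IP_{l,U}\{(u_{l+N},\eta_{l+N+1},\dots,\eta_{l+N+m})\in O\}>0 .
$$
In \cite{GK26} it is assumed that $0\in X$, $0\in\KK$, and that the two conditions below hold (the first one in a slightly stronger form).

\begin{description}
\item[(GD)] \sl $S_n(u,0,\dots,0)\to0$ as $n\to\infty$, uniformly in $u\in X$.
\item[(RZ)] \sl For all $n$ and $\delta>0$ there is $j\ge0$ such that the probability of the event $\{\|\eta_{l+j+i}\|<\delta,\ 1\le i\le n\}$ is bounded away from zero, uniformly in $l$ and in the past at time $l$.
\end{description}

\begin{lemma}\label{l-GD}
Under {\rm(GD)} and {\rm(RZ)}, Hypothesis {\rm(I)} holds, and the origin of $X\times\KK^m$ is accessible for each $m$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. By (GD) and uniform continuity, there are $n$ and $\delta_1<\delta$ such that $\SSS_n(U,y)$ is $\delta$-close to the origin of $\XX$ whenever $\|y_i\|<\delta_1$ for all $i$. Apply (RZ) with $n+m$ and $\delta_1$. We find $N$ such that, with a uniformly positive probability, $U_{l+N}$ is $\delta$-close to the origin and the next $m$ values of the noise are smaller than $\delta$. This gives accessibility, and the independent coupling gives (I).
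\end{proof}

\begin{lemma}\label{l-limit}
Suppose that $T_w(n)\to0$ for all finite $w$, or that $L_w(n)\to0$ for all $w$. Then there is a Markov process $\hat U_k=(\hat u_k,\hat\eeta_k)$, $k\in\Z$, with transition probabilities $P_{l,k}$, and it is unique in law. It satisfies $\hat u_k=S(\hat u_{k-1},\hat\eta_k)$ a.s., and any process with conditional laws $Q_l$ is distributed as $\{\hat\eta_k\}$. The bounds $T_w(n)$ and $L_w(n)$ remain valid if $\DD_{l,U'}$ is replaced by the law of $\hat U$. If the noise is homogeneous, then $\hat U$ is stationary.
\end{lemma}

\begin{proof}
By compactness, there is a sequence $l_i\to-\infty$ such that $P_{l_i,k}(U;\cdot)$ converges weakly to a measure $\hat\mu_k$ for each $k$. The Feller property gives $\hat\mu_kP_{k,k+1}=\hat\mu_{k+1}$, and Kolmogorov's theorem yields $\hat U$. Integrating in $U'$ against $\hat\mu_l$, we get the bounds. Letting $l\to-\infty$ in them, we get uniqueness. Taking $U=(u,\eeta_l)$ in the same argument, we get the assertion about the noise. In the homogeneous case, stationarity follows from uniqueness.
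\end{proof}

\section{Main result: finite-dimensional case}\label{s-fin}

\subsection{Main result, and a criterion for the lifted system}

\begin{description}
\item[(C) Controllability at one point.] \sl There are $m\ge1$ and an accessible point $(\bar u,\bar y)\in X\times\KK^m$ such that $A_m(\bar u,\bar y)(E_0^m)=H$.
\end{description}

\begin{theorem}\label{t-fin}
Let $\dim H<\infty$, and let {\rm(M)}, {\rm(I)}, {\rm(C)} hold. Then, for each finite $w$, the sequence $T_w(n)$ decays at the natural rate. Moreover, $T_\infty(n)\to0$. This convergence is exponential in the exponential case, and $T_\infty(n)=O(n^{1/\sigma-p})$ in the algebraic case. In particular, Lemma~\ref{l-limit} applies.
\end{theorem}

Under (GD) we have $S(0,0)=0$. So, by Lemma~\ref{l-GD}, if (GD) and (RZ) hold, then (I) and (C) follow from the rank condition
\begin{equation}\label{Kalman}
\sum_{j\ge0}D_uS(0,0)^j\,D_\eta S(0,0)(E_0)=H .
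\end{equation}
In view of Remarks~\ref{r-M} and~\ref{r-adm}, the theorem contains Theorem A of \cite{GK26}.

Both main theorems will be derived from the next result, in which $\dim H$ is arbitrary. Let $\rho:\XX\times\XX\to[0,\infty]$ be a Borel function with the following properties, for some $m\ge1$, $q\in(0,1)$, $s\in(0,1]$ and $C_0,\rho_*>0$.

\begin{description}
\item[Domination.] $\dd_\XX\le C_0\rho^{1/s}$.
\item[Recurrence.] The sets $\{\rho\le\delta\}$, $\delta>0$, are recurrent.
\item[Squeezing.] For each $l$ and each pair $U=(u,\xxi)$, $U'$ with $\rho(U,U')\le\rho_*$ there is a random vector $(y,y')$, whose law is a Borel function of $(U,U')$, such that $\DD(y)=\DD(y')=Q_l^m(\xxi)$ and
$$
\E\,\rho\bigl(\SSS_m(U,y),\SSS_m(U',y')\bigr)\le q^2\rho(U,U').
$$
\end{description}
We stress that the law of $y'$ is determined by the past of $U$, and not by that of $U'$. Let $\GG_k$, $k\in\Z$, be any families of Borel functions $\XX\to[0,1]$. Put
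\begin{align*}
e_n&=\sup\{|f(U)-f(U')|:\ k\in\Z,\ f\in\GG_k,\ \rho(U,U')\le q^n\},\\
D_n&=\sup\{\osc P_{l,l+n}f:\ l\in\Z,\ f\in\GG_{l+n}\}.
\end{align*}

\begin{theorem}\label{t-crit}
Let {\rm(M)} hold, and let $\rho$ be as above.

{\rm1)} If $e_n\to0$, then $D_n\to0$.

{\rm2)} In the exponential case, if $e_n$ decays exponentially, then so does $D_n$.

{\rm3)} In the algebraic case, if $e_n=O(n^{-p'})$ with $0<p'\le p$, then $D_n=O(n^{-p'})$.
\end{theorem}

\subsection{Chains with complete connections}

If $H=\{0\}$, then (GD) and \eqref{Kalman} are trivial, and Theorem~\ref{t-fin} takes the following form.

\begin{corollary}\label{c-chain}
Let $\{Q_l\}$ satisfy {\rm(M)} and {\rm(RZ)}. Then there is a process with conditional laws $Q_l$, and it is unique in law. The laws of $(\eta_{l+n+1},\dots,\eta_{l+n+w})$ that correspond to any two pasts at time $l$ are within total variation distance $T_w(n)$, which is estimated as in Theorem~\ref{t-fin}.
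\end{corollary}

For a finite set $\KK$, two pasts at distance less than $c\alpha^k$ agree in their last $k$ entries. So a positive kernel with variations $O(k^{-p})$, $p>1/2$, falls into the algebraic case with $\sigma=2$, and Corollary C follows. For the entire future we get the bound $O(n^{1/2-p})$. It was proved in \cite[Corollary 2]{GT} with an arbitrarily small loss in the exponent.

\subsection{Derivation of Theorem~\ref{t-fin} from Theorem~\ref{t-crit}}

Put $\rho(U,U')=\dd(\xxi,\xxi')$ if $u=u'$, and $\rho(U,U')=\infty$ otherwise. Domination holds with $s=1$. Squeezing holds with blocks of length one, $y'=y$ and $q^2=\alpha$. We check Recurrence in the first two steps; there $m$ is the integer from (C).
\smallskip

{\it Step 1: Exact local control.} Choose a subspace $F\subset E_0^m$ which $A_m(\bar u,\bar y)$ maps isomorphically onto $H$. The implicit function theorem gives $R>0$ and a $C^1$-map $\phi(x,x',y)\in F$, defined for $\|x-\bar u\|,\|x'-\bar u\|,\|y-\bar y\|<3R$, such that
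$$
S_m\bigl(x',y+\phi(x,x',y)\bigr)=S_m(x,y),\qquad\phi(x,x,y)=0 .
$$
Let $O_i=\{\|x-\bar u\|<iR,\ \|y-\bar y\|<iR\}$. Take a Lipschitz function $\chi(x,y)\in[0,1]$ which equals $1$ on $O_1$ and vanishes outside $O_2$. For $\|x-x'\|\le R/2$, put $\tilde\phi=\chi\phi$, extended by zero outside $O_2$.

The maps $\phi$ and $D_y\phi$ vanish for $x=x'$ and are uniformly continuous on compact sets. Consider the supremum of $\|\tilde\phi(x,x',\cdot)\|$ on $\KK^m+B_F(1)$, and the Lipschitz constants of this map on the sets $y+B_F(1)$, $y\in\KK^m$. It follows that they tend to zero uniformly as $\|x-x'\|\to0$.
\smallskip

{\it Step 2: Recurrence.} Let $N_1$ correspond to $O_1$ in the definition of accessibility, and let $\theta_1>0$ be the infimum appearing there. Let $\dd_\XX(U,U')\le\delta'$, and set $\mu=Q_l^{N_1+m}(\xxi)$, $\mu'=Q_l^{N_1+m}(\xxi')$. For $(z,y)\in\KK^{N_1}\times E^m$, define
$$
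x=S_{N_1}(u,z),\qquad x'=S_{N_1}(u',z),\qquad\Psi(z,y)=\bigl(z,\,y+\tilde\phi(x,x',y)\bigr).
$$
Since $\|x-x'\|\le C\delta'$, Lemma~\ref{l-shift} applies with the space $\{0\}\times F$ and with a number $t=t(\delta')$ that tends to zero with $\delta'$. Using also \eqref{block}, we get
$$
\|\Psi_*\mu-\mu'\|_\var\le2\e(r)+C_rt(\delta')+C\omega(\delta').
$$
Given $\delta>0$, choose first $r$ and then $\delta'$ so that the right-hand side is at most $\theta_1/2$ and $\delta'+t(\delta')\le\delta$.

By maximal coupling and gluing, there are vectors $\zeta=(z,y)$ and $\zeta'$ with laws $\mu$ and $\mu'$ such that $\IP\{\zeta'\ne\Psi(\zeta)\}\le\theta_1/2$. With probability at least $\theta_1/2$ we have both $\zeta'=\Psi(\zeta)$ and $(x,y)\in O_1$. On this event the two trajectories arrive at the same point of $X$, and their pasts are within distance $\delta$. Hence, for any bounded Borel $g$, the function $g_1=P_{l,l+N_1+m}g$ satisfies
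$$
\sup_{\dd_\XX\le\delta'}|g_1(U)-g_1(U')|\le\Bigl(1-\frac{\theta_1}2\Bigr)\osc g+\frac{\theta_1}2\sup_{\rho\le\delta}|g(U)-g(U')|.
$$
Applying \eqref{rec} to $g_1$ and the set $\{\dd_\XX\le\delta'\}$, we conclude that $\{\rho\le\delta\}$ is recurrent.
\smallskip

{\it Step 3: Conclusion.} Let $\GG_k$ consist of the functions $f(U)=\E_{k,U}\,g(u_k,\eta_{k+1},\dots,\eta_{k+w})$, where $g$ is Borel and takes values in $[0,1]$. Then $D_n=T_w(n)$. By \eqref{block}, and by a passage to the limit if $w=\infty$,
$$
e_n\le\sqrt2\Bigl(\sum_{0\le j<w}\omega(\alpha^jq^n)^\sigma\Bigr)^{1/\sigma}.
$$
This tends to zero, and does so exponentially in the exponential case. In the algebraic case it is $O(n^{-p})$ for $w<\infty$ and $O(n^{1/\sigma-p})$ for $w=\infty$. Theorem~\ref{t-crit} completes the proof. \qed

\section{Proof of Theorem~\ref{t-crit}}\label{s-proof}

The sequence $D_n\in[0,1]$ is non-increasing, so it suffices to estimate $a_n=D_{nm}$. Put
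$$
v(t)=q^t+\omega(C_0q^{t/s}),\qquad t\ge1 .
$$
This function is non-increasing, and $\sum_jv(j)^\sigma<\infty$. It decays exponentially in the exponential case and is $O(t^{-p})$ in the algebraic case. Let $k\ge1$ be an integer with $q^k\le\rho_*$, to be chosen later, and let
$$
\Theta(b,b')=\Bigl(\sum_{b\le j<b'}v(k+j)^\sigma\Bigr)^{1/\sigma}.
$$
Until $k$ is chosen, all constants are independent of it unless stated otherwise.

\subsection{Construction of an auxiliary process}

Fix $l$ and a pair with $\rho(U,U')\le q^{2k}$. We define $V_j,V_j'\in\XX$ inductively, starting from $V_0=U$, $V_0'=U'$. Let $\xxi_j,\xxi_j'$ be the $\bKK$-components of $V_j,V_j'$, and let
$$
\rho_j=\rho(V_j,V_j'),\qquad\tau=\min\{j:\rho_j>q^{k+j}\}\ge1 .
$$
If $j<\tau$, we draw $(y_{j+1},y'_{j+1})$ from the law given by Squeezing for the pair $(V_j,V_j')$ at time $l+jm$. If $j\ge\tau$, we draw $y_{j+1}$ and $y_{j+1}'$ independently from $Q^m_{l+jm}(\xxi_j)$ and $Q^m_{l+jm}(\xxi_j')$. In both cases we set
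$$
V_{j+1}=\SSS_m(V_j,y_{j+1}),\qquad V'_{j+1}=\SSS_m(V'_j,y'_{j+1}).
$$
Let $\{\FF_j\}$ be the filtration generated by this construction. With respect to it, $V_j$ is the lifted Markov process observed at the times $l+jm$.

The process $V'_j$ has a different law, and we now estimate the difference. By Domination and \eqref{block},
$$
\Delta_\sigma\bigl(\DD(y'_{j+1}\,|\,\FF_j),Q^m_{l+jm}(\xxi_j')\bigr)\le m\,v(k+j)^\sigma
$$
on $\{j<\tau\}$, while on $\{j\ge\tau\}$ the left-hand side vanishes. Applying Lemma~\ref{l-chain} conditionally on $\FF_b$, we obtain for $b<b'$
\begin{equation}\label{cost}
\bigl\|\DD(V'_{b'}\,|\,\FF_b)-P_{l+bm,l+b'm}(V_b';\cdot)\bigr\|_\var\le C\,\Theta(b,b').
\end{equation}

Next, Squeezing gives $\E(\rho_{j+1}{\bf1}_{\tau>j})\le q^2\,\E(\rho_j{\bf1}_{\tau\ge j})$, whence $\E(\rho_j{\bf1}_{\tau\ge j})\le q^{2(k+j)}$. By Chebyshev's inequality, $\IP\{\tau=j\}\le q^{k+j}$. Therefore
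\begin{equation}\label{exit}
\IP\{b<\tau\le b'\}\le\frac{q^{k+b}}{1-q}\le C\,\Theta(b,b').
\end{equation}

\subsection{A recursive inequality}

Let $n\ge1$ and $f\in\GG_{l+nm}$. For $0\le j\le n$ put
$$
g_j=P_{l+jm,l+nm}f,\qquad Z_j=g_j(V_j)-g_j(V_j').
$$
Then $|Z_j|\le\osc g_j\le a_{n-j}$. Let $b<b'\le n$. The sequence $g_j(V_j)$ is a martingale, so \eqref{cost} implies that
$$
|Z_b-\E(Z_{b'}\,|\,\FF_b)|\le C\,\Theta(b,b')\,a_{n-b'}.
$$
Multiplying by ${\bf1}_{\tau>b}$ and using \eqref{exit}, we get
$$
\bigl|\E(Z_b{\bf1}_{\tau>b})-\E(Z_{b'}{\bf1}_{\tau>b'})\bigr|\le C_1\Theta(b,b')\,a_{n-b'} .
$$
On the event $\{\tau>n\}$ we have $|Z_n|\le e_n$. Hence, for any integers $0=t_0<t_1<\dots<t_I=n$,
\begin{equation}\label{W}
|g_0(U)-g_0(U')|\le W_n:=e_n+C_1\sum_{i=1}^I\Theta(t_{i-1},t_i)\,a_{n-t_i}.
\end{equation}
Now apply \eqref{rec} to $g_0$ and the set $\{\rho\le q^{2k}\}$, increasing the time in \eqref{rec} to a multiple $Nm$ of $m$. Taking the supremum over $l$ and $f$, we arrive at
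\begin{equation}\label{recursion}
a_{n+N}\le(1-\theta)a_n+\theta W_n,\qquad n\ge1 .
\end{equation}
Here $N$ and $\theta$ depend on $k$, but $C_1$ does not, and the partition in \eqref{W} is arbitrary.

\subsection{Completion of the proof}

Put $\e_k=C_1\Theta(0,\infty)$, so that $\e_k\to0$ as $k\to\infty$. For $n\ge2$ write $h=\lfloor n/2\rfloor$.
\smallskip

{\it Assertion 1).} Choose $k$ with $\e_k\le1/2$. For the partition $0<h<n$,
$$
W_n\le e_n+\tfrac12a_{n-h}+C_1\Theta(h,\infty).
$$
By \eqref{recursion}, the limit $a_\infty$ of the monotone sequence $a_n$ satisfies $a_\infty\le(1-\theta/2)a_\infty$. So it is zero.
\smallskip

{\it Assertion 2).} Let $v(n)+e_n\le Ce^{-cn}$ and $0<\gamma\le c/2$. Fix an integer $K$ and put $M=\max_{0\le j\le K}e^{\gamma j}a_j$. For $1\le n\le K$ and the partition $t_i=i$,
$$
W_n\le Ce^{-cn}+CM\sum_{j=0}^{n-1}e^{-c(k+j)}e^{-\gamma(n-j-1)}\le e^{-\gamma n}(C+C_2e^{-ck}M),
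$$
where $C_2$ does not depend on $\gamma$. Choose $k$ with $C_2e^{-ck}\le1/2$, and then $\gamma$ with $e^{\gamma N}(1-\theta/2)\le1-\theta/4$. Inequality \eqref{recursion} gives
$$
M\le\max\{e^{\gamma N},\,(1-\theta/4)M+C\}.
$$
So $M$ is bounded uniformly in $K$.
\smallskip

{\it Assertion 3).} Put $M=\max_{1\le j\le K}j^{p'}a_j$, and let $2\le n\le K$. We use the partition formed by $0$, $h$, $n$ and the points $n-2^i$ with $1\le2^i<n-h$. The block ending at $n-2^i$ has length at most $2^i$, and the last block has length one. For $j\ge h$ we have $v(k+j)\le Cn^{-p}$. Therefore
$$
W_n\le Cn^{-p'}+\e_k2^{p'}Mn^{-p'}+Cn^{-p}\Bigl(1+\sum_{2^i<n}2^{i/\sigma}a_{2^i}\Bigr).
$$
Take $L\ge1$. The terms of the sum with $2^i<L$ add up to at most $CL^{1/\sigma}$. For $L\le2^i<n$, since $p'\le p$,
$$
n^{-p}\,2^{i/\sigma}a_{2^i}\le Mn^{-p'}n^{p'-p}\,2^{i(1/\sigma-p')}\le Mn^{-p'}2^{i(1/\sigma-p)} .
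$$
As $p>1/\sigma$, we can sum these bounds and obtain
$$
n^{p'}W_n\le CL^{1/\sigma}+\bigl(2^{p'}\e_k+CL^{1/\sigma-p}\bigr)M .
$$
Choose $k$ and $L$ so that the coefficient of $M$ is at most $1/2$. Then choose $n_0\ge2$ with $(1+N/n_0)^{p'}(1-\theta/2)\le1-\theta/4$. By \eqref{recursion},
$$
(n+N)^{p'}a_{n+N}\le(1-\theta/4)M+C\quad\text{for }n_0\le n\le K .
$$
Thus $M\le\max\{(n_0+N)^{p'},\,(1-\theta/4)M+C\}$, and again $M$ is bounded uniformly in $K$. \qed

\section{Main result: infinite-dimensional case}\label{s-inf}

\subsection{Main result}

In this section $\dim H\le\infty$. For $z\in X\times\KK^m$ let
$$
\kappa_m(z)=\inf_B\|J_m(z)-A_m(z)B\|,
$$
where the infimum is over the bounded finite-rank operators $B:H\to E^m$ with range in $E_0^m$. Being an infimum of continuous functions, $\kappa_m$ is upper semicontinuous. Under $\IP_{l,U}$, functions on $X\times\KK^m$ are evaluated at $(u_l,\eta_{l+1},\dots,\eta_{l+m})$.

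\begin{description}
\item[(LS) Linear stabilisability in the mean.] \sl There are $m\ge1$ and a continuous function $\varphi>\kappa_m$ on $X\times\KK^m$ such that $\sup_{l,U}\E_{l,U}\log\varphi<0$.
\end{description}

\begin{theorem}\label{t-inf}
Let {\rm(M)}, {\rm(I)}, {\rm(LS)} hold. Then, for each $w$, the sequence $L_w(n)$ decays at the natural rate. In particular, Lemma~\ref{l-limit} applies.
\end{theorem}

For a homogeneous noise we write $P=P_{0,1}$ and $\E_U=\E_{0,U}$. If $\mu$ is a stationary measure for $P$, we set
$$
\lambda(\mu)=\inf_{m\ge1}\frac1m\int_\XX(\E_U\log\kappa_m)\,\mu(dU)\in[-\infty,\infty).
$$

\begin{proposition}\label{p-LS}
Hypothesis {\rm(LS)} holds in each of the following cases.
\begin{itemize}
\item[\rm(1)] There are $\varkappa<1$ and a finite-dimensional subspace $G\subset H$, with orthogonal projection ${\mathsf P}_G$, such that $\|(I-{\mathsf P}_G)J_1\|\le\varkappa$ and $G\subset\overline{A_1(E_0)}$ everywhere on $X\times\KK$.
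\item[\rm(2)] The noise is homogeneous, and $\lambda(\mu)<0$ for each stationary measure $\mu$. For a homogeneous noise this condition is also necessary for {\rm(LS)}.
\item[\rm(3)] The noise is homogeneous, $\|J_1\|_\ess\le\varkappa<1$ on $X\times\KK$, and for each $U\in\XX$
$$
\IP_U\{A_m(E_0^m)\text{ is dense in $H$ for some }m\}>0 .
$$
\item[\rm(4)] $\|J_1\|_\ess\le\varkappa<1$ on $X\times\KK$, and $A_m(E_0^m)$ is dense in $H$ at the points of a compact set $\Gamma\subset X\times\KK^m$ such that $\inf_{l,U}\IP_{l,U}(\Gamma)>0$.
\end{itemize}
\end{proposition}

Case (1) covers the hypothesis (ALC) of \cite{GK26}, so Theorem~\ref{t-inf} contains Theorem B of that paper. Cases (2) and (3) give our Theorem B. The bound on the essential norm holds if there is a finite-dimensional determining subspace, and in particular if $D_uS$ is compact.

\subsection{Proof of Theorem~\ref{t-inf}}

\begin{lemma}\label{l-squeeze}
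Under {\rm(M)} and {\rm(LS)} there are $s,q_1,\epsilon\in(0,1)$ and $\delta>0$ with the following property. If $u,u'\in X$ and $\|u-u'\|\le\delta$, then each measure $\mu=Q_l^m(\xxi)$ has a coupling $(y,y')$ with itself such that
\begin{equation}\label{squeeze}
\E\bigl(\|S_m(u,y)-S_m(u',y')\|^s+\epsilon\|y-y'\|^s\bigr)\le q_1\|u-u'\|^s .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: A Lipschitz feedback.} The function $\log\varphi$ is bounded, so $\varphi^s\le1+s\log\varphi+Cs^2$ for $s\le1$. Hence we can fix $s\in(0,1)$ such that
$$
q_0:=\sup_{l,U}\E_{l,U}\,\varphi^s<1 .
$$
Each point of $X\times\KK^m$ has a neighbourhood in which $\|J_m-A_mB_i\|<\varphi$ for a single finite-rank operator $B_i$ with range in $E_0^m$. Take a finite subcover and a Lipschitz partition of unity $\{\chi_i\}$ on $X\times\KK^m$ subordinate to it. Extend the $\chi_i$ to bounded Lipschitz functions on $H\times E^m$, and put $B=\sum\chi_iB_i$.

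The operators $B(u,y)$ take values in a fixed finite-dimensional space $F\subset E_0^m$. Their norms and the Lipschitz constant of $B$ are bounded by some number $b$. By convexity of the norm,
$$
\beta:=\|J_m-A_mB\|<\varphi\quad\text{on }X\times\KK^m .
$$
We use Lemma~\ref{l-shift} with this space $F$. Let $\Lambda$ bound both $\beta$ and the Lipschitz constant of $S_m$ on the compact set $X\times\CC$.

Put $t=\|u-u'\|$ and $\Psi(y)=y+B(u,y)(u-u')$. By Taylor's formula,
\begin{equation}\label{taylor}
\|S_m(u,y)-S_m(u',\Psi(y))\|\le\beta(u,y)\,t+o(t)\quad\text{as }t\to0,
\end{equation}
uniformly in $(u,y)\in X\times\CC$.
\smallskip

{\it Step 2: The dual estimate.} Provide $H\times E^m$ with the metric $\|x-x'\|^s+\epsilon\|y-y'\|^s$. Let $f$ be a $1$-Lipschitz function for this metric, and put $f_u(y)=f(S_m(u,y),y)$. We write
\begin{align*}
\int(f_u-f_{u'})\,d\mu={}&\int(f_u-f_{u'})\,d(\mu-\mu_r)+\int(f_u-f_{u'}\circ\Psi)\,d\mu_r\\
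&+\int f_{u'}\,d(\Psi_*\mu_r-\mu_r).
\end{align*}
On $\CC$ we have $|f_u-f_{u'}|\le(\Lambda t)^s$. So the first term is at most $2\Lambda^s\e(r)t^s$.

By \eqref{taylor}, the second term does not exceed
$$
t^s\Bigl(\int\beta(u,y)^s\mu_r(dy)+\epsilon b^s+o(1)\Bigr)\le t^s\bigl(q_0+\Lambda^s\e(r)+\epsilon b^s+o(1)\bigr).
$$
If $bt\le1$, then both measures in the third term are carried by the compact set $\KK^m+B_F(2)$. The oscillation of $f_{u'}$ on this set is bounded uniformly in $f$ and $u'$. By Lemma~\ref{l-shift}, the third term is therefore at most $C'_rt$. Altogether,
$$
\int(f_u-f_{u'})\,d\mu\le t^s\bigl(q_0+3\Lambda^s\e(r)+\epsilon b^s+o(1)+C_r't^{1-s}\bigr).
$$
Put $q_1=(1+q_0)/2$. Choosing first $r$ and $\epsilon$, and then $\delta$, we make the right-hand side at most $q_1t^s$ for $t\le\delta$, uniformly in $f,l,\xxi,u,u'$.
\smallskip

{\it Step 3: Duality.} Consider the images of $\mu$ under the maps $y\mapsto(S_m(u,y),y)$ and $y\mapsto(S_m(u',y),y)$. These are compactly supported measures. By Step 2 and the Kantorovich--Rubinstein theorem \cite{Vil09}, they have a coupling for which the mean distance is at most $q_1t^s$. Its $E^m$-components form the required pair $(y,y')$.
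\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-inf}]
We apply Theorem~\ref{t-crit} with
$$
\rho(U,U')=\|u-u'\|^s+\epsilon\,\dd(\xxi,\xxi')^s .
$$
Domination is clear, and Recurrence follows from (I). Since
$$
\dd\bigl((\xxi,y),(\xxi',y')\bigr)^s\le\alpha^{ms}\dd(\xxi,\xxi')^s+\|y-y'\|^s,
$$
Lemma~\ref{l-squeeze} gives the inequality in Squeezing with $q^2=\max(q_1,\alpha^{ms})$ and $\rho_*=\delta^s$.

To see that the coupling can be chosen measurably, fix $l$. Consider the triples $(U,U',\pi)$ in which $\|u-u'\|\le\delta$ and $\pi$ is the law of a coupling of $Q_l^m(\xxi)$ with itself satisfying \eqref{squeeze}. They form a compact metrisable set with non-empty sections. So the Kuratowski--Ryll-Nardzewski theorem provides a Borel selection.

Let $\GG_k$ consist of the functions $f(U)=\E_{k,U}\,g(U_k,\dots,U_{k+w})$, where $g$ is $1$-Lipschitz and takes values in $[0,1]$. Then $L_w(n)\le2D_n$. The maps $\SSS_j$ are Lipschitz, so \eqref{block} implies that
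$$
|f(U)-f(U')|\le C_w\bigl(\dd_\XX(U,U')+\omega(\dd_\XX(U,U'))\bigr).
$$
Hence $e_n$ decays at the natural rate, and so does $D_n$.
\end{proof}

\subsection{Proof of Proposition~\ref{p-LS}}

Let $\Lambda\ge1$ bound $\|J_1\|$ on $X\times\KK$, so that $\kappa_n\le\Lambda^n$. We begin with three observations.

First, a finite-rank operator $K$ with range in $R:=\overline{A_n(E_0^n)}$ is a norm limit of operators $A_nB$. Hence $\kappa_n\le\|J_n-K\|$. In case (1) this gives $\kappa_1\le\varkappa$, and a constant $\varphi\in(\varkappa,1)$ satisfies (LS).

Second, split a piece of trajectory into two consecutive parts, with derivatives $(J',A')$ and $(J'',A'')$. For the whole piece, $J=J''J'$ and $A(h',h'')=J''A'h'+A''h''$. If $B=(B',B''(J'-A'B'))$, then
$$
J-AB=(J''-A''B'')(J'-A'B').
$$
So $\kappa$ is submultiplicative along trajectories.

Third, call a piece of length $n$ \emph{good} if $J_n(H)\subset R$. This is a Borel condition, since the distance from a vector $J_nx$ to $R$ is upper semicontinuous. The formulas for $J$ and $A$ show that a piece containing a good piece is good. For a good piece and a finite-rank operator $K$ we have $\kappa_n\le\|J_n-{\mathsf P}_RK\|\le\|J_n-K\|$. Thus, in cases (3) and (4),
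\begin{equation}\label{good}
\kappa_n\le\|J_n\|_\ess\le\varkappa^n\quad\text{on good pieces.}
\end{equation}

{\it Case (2).} Necessity is obvious. To prove sufficiency, put $\ell_n(U)=\E_U\log\kappa_n$ and take continuous functions $\varphi_i>\kappa_n$ decreasing to $\kappa_n$. The continuous functions $\E_U\log\varphi_i$ decrease to $\ell_n$. So $\ell_n$ is upper semicontinuous. If $\ell_n<0$ everywhere, then by compactness one of the $\varphi_i$ satisfies (LS).

Assume, on the contrary, that for each $n$ there is $U^n$ with $\ell_n(U^n)\ge0$. The functions $b_n=\ell_n-n\log\Lambda$ are non-positive and satisfy $b_{m+n}\le b_m+P^mb_n$. Cut $[0,n]$ into blocks of length $m$ with each of the $m$ possible offsets, and drop the incomplete blocks. This gives $m\,b_n\le\sum_{j=0}^{n-m}P^jb_m$, whence
$$
-m\log\Lambda\le\frac1n\sum_{j=0}^{n-m}(P^jb_m)(U^n).
$$
Along a subsequence, the measures $n^{-1}\sum_{j<n}P^j(U^n;\cdot)$ converge weakly to a stationary measure $\mu$. Omitting $m-1$ terms does not change the limit. By upper semicontinuity, $\int b_m\,d\mu\ge-m\log\Lambda$ for every $m$. So $\lambda(\mu)\ge0$, a contradiction.
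\smallskip

{\it Case (3).} Let $\mu$ be stationary. Let $\Omega_n$ be the event that the first $n$ steps form a good piece, and let $\Omega_\infty$ be the union of these increasing events. By hypothesis, $h(U):=\IP_U(\Omega_\infty)>0$ everywhere. The event $\Omega_\infty$ contains its preimage under the time shift, so it is invariant up to a $\IP_\mu$-null set. Consequently,
$$
h(U_n)=\IP_\mu(\Omega_\infty\,|\,U_0,\dots,U_n)\to{\bf1}_{\Omega_\infty}\quad\text{a.s.}
$$
The law of $h(U_n)$ does not depend on $n$. Hence $h\in\{0,1\}$ almost everywhere with respect to $\mu$, and so $\IP_\mu(\Omega_\infty)=1$. By \eqref{good}, assuming as we may that $\varkappa>0$,
$$
\lambda(\mu)\le\IP_\mu(\Omega_n)\log\varkappa+\IP_\mu(\Omega_n^c)\log\Lambda\to\log\varkappa<0 ,
$$
and case (2) applies.
\smallskip

{\it Case (4).} Let $\Gamma_n\subset X\times\KK^{nm}$ be the compact set on which at least one of $n$ consecutive pieces of length $m$ belongs to $\Gamma$. Its probability tends to one uniformly in $l$ and $U$. Fix $\varkappa_1\in(\varkappa,1)$. By \eqref{good}, $\Gamma_n$ is disjoint from the closed set $\{\kappa_{nm}\ge\varkappa_1^{nm}\}$. Take a continuous function $\varphi$ with values in $[\varkappa_1^{nm},2\Lambda^{nm}]$ which equals $\varkappa_1^{nm}$ on the first set and $2\Lambda^{nm}$ on the second. Then $\varphi>\kappa_{nm}$, and (LS) holds if $n$ is large. \qed

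\section{Applications}\label{s-appl}

\subsection{PDEs with a degenerate noise}

Let $E$ be a Hilbert space with an orthonormal basis $\{e_j\}$. Let $\nu$ be the law of $\sum b_j\zeta_je_j$, where $b_j>0$ and $\sum b_j^2<\infty$. Here the $\zeta_j\in[-1,1]$ are independent, and their laws are absolutely continuous and contain $0$ in their supports. Put $\KK=\supp\nu$ and
$$
Q(\xxi;dy)=g(\xxi,y)\nu(dy),\qquad g\ge c>0,\qquad|g(\xxi,y)-g(\xxi',y)|\le\omega(\dd(\xxi,\xxi')),
$$
where $\omega$ is non-decreasing and $\sum_k\omega(e^{-k})^2<\infty$.

\begin{corollary}\label{c-PDE}
Let {\rm(GD)} hold, and let $D_uS$ be compact on $X\times\KK$. Suppose that, for each $u\in X$ close to zero, $D_\eta S(u,y)$ has dense range for $y$ in a set of positive $\nu$-measure. Then the sequences $L_w(n)$ decay at the natural rate.
\end{corollary}

\begin{proof}
By Remarks~\ref{r-M} and~\ref{r-adm}, (M) holds with $\sigma=2$, and $E_0$ contains all $e_j$ and so is dense. Condition (RZ) follows from $g\ge c$. By Lemma~\ref{l-GD}, (I) holds and every trajectory comes close to zero with positive probability. Hence Proposition~\ref{p-LS}(3) and Theorem~\ref{t-inf} apply.
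\end{proof}

In \cite{KNS20}, density of the range is proved for every $u$ and $\nu$-almost every $y$ for the 2D Navier--Stokes system on the torus, forced by a random Haar series in finitely many Fourier modes that form a saturating set. By the corollary, this system remains mixing when the law of the force is modulated by any factor $g$ as above. An almost sure statement of this kind does not supply the hypothesis (c) of the Introduction.

\subsection{Ordinary differential equations}

Let \eqref{RDS} be the time-one discretisation of an equation $\dot x=f(x,\eta(t))$ in $\R^d$. For forces with continuous paths, take the extended discretisation constructed in \cite[Section 6]{GK26}. In either case, the restriction of the solution to $[n,n+1]$ is a Borel function of $(u_n,\eta_{n+1})$. So, under the hypotheses of Theorem~\ref{t-fin}, any two solutions issued from $X$ satisfy
$$
\|\DD(x(t))-\DD(x'(t))\|_\var\le T_1(\lfloor t\rfloor)\quad\text{for all real }t\ge0 .
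$$
In \cite{GK26}, convergence at non-integer times was obtained in the dual-Lipschitz distance, and total variation was left open in a footnote to the Introduction. We see that no additional hypothesis is needed for it.

\subsection{Limits of the results}\label{s-examples}

\begin{example}[The rate $n^{-p}$ is attained]
Let $p>1/2$, let $\nu$ be the uniform law on $[-1,1]$ or on $\{-1,0,1\}$, and let $\KK=\supp\nu$. Put
$$
Q(\xxi;dy)=\Bigl(1+y\sum_{j\ge0}c_j\xi_{-j}\Bigr)\nu(dy),\qquad c_j=c(1+j)^{-p-1},\quad\sum_jc_j\le\tfrac12 .
$$
This is the algebraic case with $\sigma=2$, and (RZ) holds. For the past $\xxi\equiv1$ at time $0$ we have $\E\eta_{n+1}=c'\sum_jc_j\E\eta_{n-j}$, where $c'=\int y^2d\nu$. By induction these means are non-negative, so $\E\eta_{n+1}\ge c'\sum_{j\ge n}c_j\ge c''(n+1)^{-p}$. For the zero past they vanish. Thus the rate in Corollary C is optimal. Taking $\KK=[-1,1]$ and $S(u,\eta)=\eta$, we see that the rates in Theorems~\ref{t-fin} (for finite $w$) and~\ref{t-inf} are optimal as well.

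The rate in Theorem~\ref{t-inf} cannot be improved even if the two solutions are driven by the same noise. Let $X$ be the unit circle in $H=\mathbb C$, let $\KK=[-\pi,\pi]$, and let $S(u,\eta)=e^{i\eta}u/|u|$ for $|u|\ge1/2$. Let $\eta_n$ be independent and uniform for $n\le0$. For $n\ge1$, let $\eta_n$ have the conditional density
$$
\frac1{2\pi}\Bigl(1+\frac1{2n^p}\cos(\eta_1+\dots+\eta_{n-1}+y)\Bigr).
$$
For two pasts at distance $r$, these densities differ by at most $Cn^{-p}\min(1,\alpha^{-n}r)\le C'|\log r|^{-p}$ when $r\le1/2$. So we are again in the algebraic case. The densities have uniformly bounded variation, whence $E_0=\R$ and $\kappa_1=0$. They are bounded from below, which gives (I). However, the solutions with $u_0=\pm1$ satisfy $\E\operatorname{Re}u_n=\pm\frac14n^{-p}$.
\end{example}

\begin{example}[The exponent $1/2$ cannot be lowered]
By \cite{BHS18}, for each $r>2$ there is a continuous positive kernel on a finite alphabet whose variations belong to $\ell^r$ and which is compatible with several stationary processes. Variations are non-increasing, so they are $O(k^{-1/r})$. Take $H=\{0\}$. Then all hypotheses of Theorems~\ref{t-fin} and~\ref{t-inf} hold, except that $\omega(e^{-k})=O(k^{-p})$ with $p=1/r<1/2$. The uniqueness asserted in Lemma~\ref{l-limit} fails.
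\end{example}

\begin{example}[The sign of $\lambda$]\label{ex-lambda}
Let $H=E=\R$ and $S(u,\eta)=e^{\eta-1}\tanh u$. Let the $\eta_k$ be independent and uniform on $[0,2b]$, and let $X=[0,e^{2b}]$. Then (M), (GD), (RZ) hold. With $a_k=e^{\eta_k-1}$ we have $\kappa_m\le a_1\cdots a_m$, and equality holds on the solution $u\equiv0$. So $\max_\mu\lambda(\mu)=b-1$, and the system is exponentially mixing for $b<1$.

Now let $u_0=1$. Since $\coth x\le1+1/x$ for $x>0$,
\begin{equation}\label{tanh}
u_n^{-1}\le a_n^{-1}(1+u_{n-1}^{-1}).
\end{equation}
If $b>1$, then $\E a_n^{-t}<1$ for some $t\in(0,1)$, and \eqref{tanh} implies that $\E u_n^{-t}$ is bounded. So $u_n$ does not tend to zero in law, and the system is not mixing. If $b=1$, then $u_n^{-1}\le(n+1)\max_{j\le n}(a_j\cdots a_n)^{-1}$. By Kolmogorov's maximal inequality, $u_n\ge e^{-C\sqrt n}/(n+1)$ with probability at least $1/2$. So the mixing is not exponential.
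\end{example}

\begin{example}[One point is not enough if $\dim H=\infty$]
Let $H=E=\R\times L^2(0,1)$. For $y\in\R$ put $f_y(t)=(y^2-t)_+^3$ and $g_y(t)=(t-y^2)_+^3$. Consider the $C^2$-map
$$
S\bigl((x,\phi),(y,z)\bigr)=\bigl(y,\ K\tanh\langle f_x,\phi\rangle\,f_y+g_yz\bigr),
$$
where $K>0$. Let the $\eta_k$ be independent copies of $(\zeta_0,\sum_{j\ge1}2^{-j}\zeta_je_j)$. Here the $\zeta_j$ are independent and uniform on $[-1,1]$, and $\{e_j\}$ is an orthonormal basis of $L^2(0,1)$. The set
$$
X=\{(y,af_y+g_yz):(y,z)\in\KK,\ |a|\le K\}
$$
is compact and invariant. Hypotheses (M), (GD), (RZ) hold, $E_0$ is dense, and $D_uS$ has rank at most one. At every point with $y=0$, including the accessible origin, $D_\eta S$ is the operator $(\dot y,\dot z)\mapsto(\dot y,t^3\dot z)$, whose range is dense.

Since $f_yg_y=0$, the observable $h=\langle f_x,\phi\rangle$ satisfies
$$
h_n=a_n\tanh h_{n-1},\qquad a_n=\tfrac K7y_n^{14}.
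$$
For large $K$ we have $\E a_n^{-1/28}<1$. As in Example~\ref{ex-lambda}, $h_n\equiv0$ if $h_0=0$, while $h_n$ does not tend to zero in law if $h_0>0$. So the system is not mixing, and positive probability in Proposition~\ref{p-LS}(3) cannot be replaced by an accessible point.
\end{example}

\begin{example}[Total variation fails if $\dim H=\infty$]
It is expected in \cite{GK26,Kuk26} that the convergence in infinite dimension need not hold in total variation. Here is a simple confirmation. Let $H=E=\ell^2$, with coordinates numbered by $j\ge2$. Put $S(u,\eta)^j=u^j/j+\eta^j$ and $X=\{|u^j|\le1/j\}$, and let all $\eta_k^j$ be independent and uniform on $[-2^{-j},2^{-j}]$. Corollary~\ref{c-PDE} gives exponential mixing, and $D_\eta S=I$ everywhere. The solution issued from zero satisfies $|u_n^j|\le2^{1-j}$. The solution issued from $(1/j)_{j\ge2}$ satisfies $u_n^j\ge j^{-n-1}-2^{1-j}$, which exceeds $2^{1-j}$ for large $j$. So the two laws are mutually singular for every $n$.
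\end{example}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{AKSS07}

\bibitem[AKSS07]{AKSS07} A.~Agrachev, S.~Kuksin, A.~Sarychev, and A.~Shirikyan, \emph{On finite-dimensional projections of distributions for solutions of randomly forced 2D Navier--Stokes equations}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{43} (2007), 399--415.

\bibitem[BHS18]{BHS18} N.~Berger, C.~Hoffman, and V.~Sidoravicius, \emph{Non-uniqueness for specifications in $\ell^{2+\epsilon}$}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 1342--1352.

\bibitem[BFG99]{BFG99} X.~Bressaud, R.~Fern\'andez, and A.~Galves, \emph{Decay of correlations for non H\"olderian dynamics. A coupling approach}, Electron. J. Probab. \textbf{4} (1999), no.~3.

\bibitem[CXZ26]{CXZ26} Y.~Chen, S.~Xiang, and Z.~Zhang, \emph{Exponential mixing for nonlinear Schr\"odinger equations perturbed by bounded degenerate noise}, arXiv:2604.05911.

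\bibitem[GT20]{GT} C.~Gallesco and D.~Y.~Takahashi, \emph{Mixing rates for potentials of non-summable variations}, arXiv:2006.06824.

\bibitem[GK26]{GK26} P.~Gao and S.~Kuksin, \emph{Long-time behaviour of dynamical systems driven by bounded mixing noises}, arXiv:2607.05981.

\bibitem[HM06]{HM06} M.~Hairer and J.~C.~Mattingly, \emph{Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing}, Ann. of Math. \textbf{164} (2006), 993--1032.

\bibitem[J\"O03]{JO03} A.~Johansson and A.~\"Oberg, \emph{Square summability of variations of $g$-functions and uniqueness of $g$-measures}, Math. Res. Lett. \textbf{10} (2003), 587--601.

\bibitem[J\"OP12]{JOP12} A.~Johansson, A.~\"Oberg, and M.~Pollicott, \emph{Unique Bernoulli $g$-measures}, J. Eur. Math. Soc. \textbf{14} (2012), 1599--1615.

\bibitem[Kuk26]{Kuk26} S.~Kuksin, \emph{Long-time behaviour of solutions for equations with randomness}, arXiv:2611.14396.

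\bibitem[KNS20]{KNS20} S.~Kuksin, V.~Nersesyan, and A.~Shirikyan, \emph{Exponential mixing for a class of dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal. \textbf{30} (2020), 126--187.

\bibitem[KS12]{KS12} S.~Kuksin and A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem[KS25]{KS25} S.~Kuksin and A.~Shirikyan, \emph{Mixing for dynamical systems driven by stationary noises}, Geom. Funct. Anal. \textbf{35} (2025), 1346--1399.

\bibitem[KS26a]{KS26} S.~Kuksin and A.~Shirikyan, \emph{Markovian reduction and exponential mixing in total variation for random dynamical systems}, J. Dynam. Differential Equations \textbf{38} (2026), 437--454.

\bibitem[KS26b]{KS27} S.~Kuksin and A.~Shirikyan, \emph{Asymptotics of trajectories for dynamical systems with finitely many equilibria and algebraically mixing noises}, preprint (2026).

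\bibitem[KuS18]{KuS18} A.~Kulik and M.~Scheutzow, \emph{Generalized couplings and convergence of transition probabilities}, Probab. Theory Related Fields \textbf{171} (2018), 333--376.

\bibitem[LLS26]{LLS26} R.~Liu, K.~Lu, and L.~Shi, \emph{Polynomial mixing for the 3D damped cubic nonlinear Schr\"odinger equation with degenerate noise}, arXiv:2609.08645.

\bibitem[Shi17]{Shi17} A.~Shirikyan, \emph{Controllability implies mixing. I. Convergence in the total variation metric}, Russian Math. Surveys \textbf{72} (2017), 939--953.

\bibitem[SS00]{SS00} R.~Sturman and J.~Stark, \emph{Semi-uniform ergodic theorems and applications to forced systems}, Nonlinearity \textbf{13} (2000), 113--143.

\bibitem[Vil09]{Vil09} C.~Villani, \emph{Optimal Transport. Old and New}, Springer, Berlin, 2009.

\end{thebibliography}
\end{document}
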